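\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A periodic orbit in the Brusselator system]
{A short proof of the existence of a periodic orbit in the Brusselator system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the Brusselator with diffusion on an interval, with Dirichlet boundary conditions. Bana\'skiewicz, Kalita and Zgliczy\'nski found a periodic orbit of this system by rigorous integration on a computer. We prove their theorem without integrating the equations. The argument uses one explicit family of trigonometric polynomials, diagonal dominance, and the Brouwer theorem in a disc. All its data are printed in the paper.
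\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Brusselator system with diffusion
\begin{equation}\label{eq:PDE}
\begin{cases}
u_t=d_1u_{xx}-(B+1)u+u^2v+A\sin(x) & \text{for } x\in(0,\pi),\\
v_t=d_2v_{xx}+Bu-u^2v & \text{for } x\in(0,\pi),\\
u(t,x)=v(t,x)=0 & \text{for } x\in\{0,\pi\}.
\end{cases}
\end{equation}
The unknowns are the concentrations of two substances in an autocatalytic reaction. For the corresponding planar ODE, oscillations follow from the Poincar\'e--Bendixson theorem. For \eqref{eq:PDE} that theorem does not apply, and no steady state is known explicitly. We give a new proof of the following result of Bana\'skiewicz, Kalita and Zgliczy\'nski \cite[Theorem 1.1]{BKZ}.

\begin{theorem}\label{th:main}
Let $d_1=0.2$, $d_2=0.02$, $A=1$ and $B=2$. Then \eqref{eq:PDE} has a classical solution which is periodic and nonconstant in time.
\end{theorem}

The only earlier proof known to us is the one in \cite{BKZ}. It applies the Schauder theorem to a Poincar\'e map, which is enclosed by integrating $60$ Fourier modes and an infinite tail over a whole period. This requires an enclosure algorithm, a validated solver for differential inclusions, and the interval library CAPD. Later integrators for parabolic equations \cite{Ban,BB} also run on a computer. For $d_1=1$, $d_2=1/64$, Arioli \cite{Arioli} obtained a branch of periodic orbits of \eqref{eq:PDE} by a computer-assisted Newton method for space-time Fourier series. See \cite{FL,GL} for similar proofs for the Kuramoto--Sivashinsky equation.

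We also work with space-time Fourier series, and \cite{Arioli} is the closest earlier work in this respect. Our scheme, a contraction for most coefficients followed by a topological argument for the rest, is due to Cesari \cite{Cesari}; see also Urabe \cite{Urabe}. Mees and Bergen \cite{MB} used it with the amplitude and the frequency as the last two unknowns. Scaling the harmonics by the amplitude is familiar from the Hopf bifurcation, and versions of it appear in \cite{Arioli,BQ}. The variable $u+v$ is classical for the Brusselator. The period found in \cite{BKZ} suggested our trial frequency, but no result of that paper is used.

The new observation is that, once the single coefficient of $e^{i\omega t}\sin x$ and its conjugate are set aside, the linearized equation is diagonally dominant after a change of seven basis vectors and their conjugates. So the proof needs no time stepping, no Poincar\'e section, and no numerically inverted matrix. Moreover, a residual of order $10^{-4}$ is small enough, which makes the approximate solution short enough to print.

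The proof still contains arithmetic: one has to multiply the printed trigonometric polynomials and estimate $29$ columns of an explicit band matrix. This takes several thousand operations on short decimals, and it was done without a computer program. The orbit is located less precisely than in \cite{BKZ}, and we do not treat the other parameter values studied there.

The paper is organized as follows. Section \ref{sec:method} reduces \eqref{eq:PDE} to one scalar equation. Section \ref{sec:proof} proves Theorem \ref{th:main}. The arithmetic is collected in Section \ref{sec:algebra}.

\section{Method of harmonic balance}\label{sec:method}
In this section we set up the equation for periodic solutions and prove two general estimates. The parameters are those of Theorem \ref{th:main}.

\subsection{Representation of functions}
Put $\xi=x-\pi/2$ and $\theta=\omega t$, where $\omega>0$ is unknown. For a function on the torus, $\norm{f}$ denotes the sum of the moduli of its Fourier coefficients, so $\norm{fg}\le\norm f\norm g$. We write $f=\sum_n f_n(\xi)e^{in\theta}$ and call $f_n$ the $n$-th harmonic. Let $X$ be the space of complex functions
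\[
f=\sum_{n\in\mathbb Z}\ \sum_{k=1,3,5,\dots}f_{n,k}\,e^{in\theta}\cos k\xi,
\qquad \norm f=\sum_{n,k}|f_{n,k}|<\infty .
\]
They vanish at $x=0,\pi$, and a product of three of them is again in $X$. The space $X^1$ with the norm $\sum(|n|+k^2)|f_{n,k}|$ embeds compactly in $X$. For its elements $f_\theta$ and $f_{\xi\xi}$ are continuous.

Let $I$ be the set of all indices $(n,k)$ other than $(\pm1,1)$, and let $\Pi$ be the projection which deletes the two coefficients outside $I$. We use the seminorms
\[
|f|_n=\sum_{k:\,(n,k)\in I}\beta_k|f_{n,k}|,\qquad |f|_*=|f_{1,1}|+|f_{-1,1}|,
\]
where $\beta_1=\frac32$, $\beta_3=1$, $\beta_5=\frac34$, and $\beta_k=\frac12$ for $k\ge7$.

\subsection{The Brusselator system}
The sum $w=u+v$ satisfies the linear equation
$\omega w_\theta=\frac1{50}w_{\xi\xi}+\frac9{50}u_{\xi\xi}-u+\cos\xi$. For $u,w\in X^1$ the system \eqref{eq:PDE} is therefore equivalent to
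\begin{gather}
u_{n,k}=\frac{50\,\delta_{n0}\delta_{k1}-(k^2+50in\omega)\,w_{n,k}}{50+9k^2},\label{eq:lin}\\
Du-u^2(w-u)-\cos\xi=0,\label{eq:scalar}
\end{gather}
where $D$ multiplies the coefficient $(n,k)$ by $in\omega+3+k^2/5$.

Let real functions $U,W\in X^1$ satisfy \eqref{eq:lin}. We look for a solution $u=U+p$, $w=W+q$. Then \eqref{eq:lin} means that $q=-Tp$, where $T$ is the bounded multiplier
\[
T_{n,k}=\frac{50+9k^2}{k^2+50in\omega}.
\]
Equation \eqref{eq:scalar} becomes
\begin{equation}\label{eq:p}
F+Lp-Q(p)=0,
\end{equation}
where
\begin{align*}
F&=DU-U^2(W-U)-\cos\xi,\\
Lp&=Dp-ap+b\,Tp,\qquad a=2UW-3U^2,\quad b=U^2,\\
Q(p)&=(W-3U)p^2+2Upq+p^2(q-p).
\end{align*}
We measure $p$ in the equivalent norm $[p]=\norm p+\frac14\norm{Tp}$.

\subsection{Estimate of the nonlinear term}
\begin{lemma}\label{lem:Q}
Assume that $\norm U\le1.2$ and $\norm{W-3U}\le4.85$. If $[p],[p']\le0.004$, then
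\[
\norm{Q(p)}\le80\cdot10^{-6},\qquad \norm{Q(p)-Q(p')}\le0.04\,[p-p'].
\]
\end{lemma}
\begin{proof}
The derivative of $Q$ at $p$ in the direction $h$ is
\[
\bigl(2(W-3U)p+2Uq+p(2q-3p)\bigr)h-(2U+p)p\,Th .
\]
Since $\norm{2q-3p}\le8[p]\le0.032$, its norm is at most
\[
(9.74\norm p+2.4\norm q)\norm h+2.41\norm p\norm{Th}\le10[p][h].
\]
Integration along segments gives $\norm{Q(p)}\le5[p]^2$ and the Lipschitz bound.
\end{proof}

\subsection{Diagonal dominance}
Let $\{\varphi_j\}_{j\in I}$ be obtained from the standard basis of $\Pi X^1$ by an invertible linear change among finitely many of its vectors.

\begin{lemma}\label{lem:dom}
Let $\{\rho_j\}_{j\in I}$ be bounded positive weights, and let $N$ be a continuous seminorm on $\Pi X^1$. Assume that
\begin{equation}\label{eq:dom}
\rho_j|(L\varphi_j)_j|-\sum_{l\in I\setminus\{j\}}\rho_l|(L\varphi_j)_l|\ge N(\varphi_j)\qquad\text{for every } j\in I.
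\end{equation}
Then $N(p)\le\sum_{l\in I}\rho_l|(Lp)_l|$ for every $p\in\Pi X^1$.
\end{lemma}
\begin{proof}
For a finite sum $p=\sum z_j\varphi_j$ we have
$|(Lp)_l|\ge|z_l||(L\varphi_l)_l|-\sum_{j\ne l}|z_j||(L\varphi_j)_l|$.
Multiply by $\rho_l$ and sum over $l$. By \eqref{eq:dom} the result is at least $\sum|z_j|N(\varphi_j)\ge N(p)$. Finite sums are dense in $\Pi X^1$.
\end{proof}

\section{Proof of periodic orbit existence}\label{sec:proof}
\subsection{Overview of the proof}
We take approximate solutions depending on two real parameters: $s$ changes the amplitude and $\sigma$ the frequency. For each $(s,\sigma)$, diagonal dominance and the contraction principle solve all the equations in \eqref{eq:p} with indices in $I$. One complex equation remains, and we solve it for $(s,\sigma)$ by the Brouwer theorem. Lemmas \ref{lem:res}, \ref{lem:coef} and \ref{lem:col} below are arithmetic and are verified in Section \ref{sec:algebra}.

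\subsection{Approximation of the periodic orbit}
For $(s,\sigma)$ in the rectangle
\[
R=[-0.085,\,0.05]\times[-0.0019,\,0.0019]
\]
we set
\[
\tau=\sqrt{1+s}\in[0.956,\,1.025],\qquad \omega=0.8163-0.012s+\sigma\in[0.8138,\,0.8193],
\]
\[
W_{n,k}=\tau^n\bigl(W^{(0)}_{n,k}+sW^{(1)}_{n,k}+\sigma W^{(2)}_{n,k}\bigr),\qquad W_{-n,k}=\overline{W_{n,k}}\qquad(n\ge0),
\]
with the coefficients from Table \ref{tab:W}. The function $U$ is obtained from $W$ by \eqref{eq:lin}. All the estimates below hold for every $(s,\sigma)\in R$.

\begin{table}[ht]
\centering\footnotesize
$\begin{array}{r|rrrrrrr}
k&n=0&n=1&n=2&n=3&n=4&n=5&n=6\\ \hline
&\multicolumn{7}{c}{\rule{0pt}{11pt}10^6\,W^{(0)}_{n,k}}\\
1&4319340&-3469+141579i&4004+12079i&651+1168i&74+131i&6+18i&3i\\
3&-1165977&-43629+44534i&-5482+4460i&-996+690i&-178+131i&-30+25i&-5+4i\\
5&141441&219-29284i&-2800-5628i&-808-940i&-178-156i&-35-27i&-6-5i\\
7&14239&6878-403i&1979-727i&491-301i&109-94i&22-25i&4-6i\\
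9&-4302&-1125+1829i&36+842i&103+240i&43+58i&13+13i&4+3i\\
11&-252&-260-150i&-181-34i&-78+12i&-24+12i&-7+5i&\\
13&138&71-62i&19-50i&-24i&-3-8i&&\\
15&3&6+9i&8+6i&6+i&&&\\
17&-4&-3+2i&-1+2i&&&&\\ \hline
&\multicolumn{7}{c}{\rule{0pt}{11pt}10^5\,W^{(1)}_{n,k}}\\
1&-4257&0&-87+8i&-14+7i&-2+i&&\\
3&2398&85-407i&-24-57i&-6-12i&-1-3i&&\\
5&651&163-50i&55-6i&15-5i&3-2i&&\\
7&-154&-49+87i&2+33i&3+9i&1+3i&&\\
9&-58&-21-3i&-11-2i&-4&&&\\
11&10&5-6i&1-4i&&&&\\
13&4&&&&&&\\ \hline
&\multicolumn{7}{c}{\rule{0pt}{11pt}10^3\,W^{(2)}_{n,k}}\\
1&-112&0&1-20i&-1-3i&&&\\
3&27&64+56i&5&&&&\\
5&15&-22+14i&-7+7i&&&&\\
7&0&-12i&-2-3i&&&&
\end{array}$
\medskip
\caption{The approximate solution. The entries are exact, and those not shown are zero.}\label{tab:W}
\end{table}

\begin{lemma}\label{lem:res}
The residual satisfies, componentwise,
\[
\Bigl(|F|_0,\ |F|_1,\ |F|_2,\ |F|_3,\ |F|_4,\ \sum_{n\ge5}|F|_n\Bigr)\le10^{-6}\,(90,\ 55,\ 60,\ 100,\ 120,\ 300).
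\]
Moreover $|\tau^{-1}F_{1,1}-J(s,\sigma)|\le30\cdot10^{-6}$, where
\[
J(s,\sigma)=10^{-6}\bigl(82+32i+4730\,s+(-12000+188500i)\,\sigma\bigr).
\]
\end{lemma}

\subsection{The linearized operator}
We compare $L$ with the band operator $\hat Lp=Dp-\hat ap+\hat b\,Tp$. Here $\hat a$ and $\hat b$ are the real functions with the harmonics
\[
\hat a_m=\tau^m\sum_{|j|\le4}a^m_{|j|}e^{2ij\xi},\qquad \hat b_m=\tau^m\sum_{|j|\le4}b^m_{|j|}e^{2ij\xi}\qquad(m\ge0).
\]
The numbers $a^m_j$, $b^m_j$ are given in Table \ref{tab:ab}, and are zero for $m>3$ or $j>4$.

\begin{table}[ht]
\centering\small
$\begin{array}{c|rrrrr}
&j=0&j=1&j=2&j=3&j=4\\ \hline
\rule{0pt}{11pt}a^0_j&23074&8425&-3339&-43&183\\
a^1_j&1590+996i&281+859i&-643+238i&-60-161i&74-26i\\
a^2_j&141+81i&-43+157i&-161+77i&-26-63i&26-15i\\
a^3_j&-1+22i&-20+39i&-34+17i&-10-19i&8-6i\\ \hline
\rule{0pt}{11pt}b^0_j&3134&1870&272&-42&-10\\
b^1_j&791+3i&492+39i&82+51i&-21+13i&-5-2i\\
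b^2_j&183-42i&116-7i&18+22i&-9+8i&-3-i\\
b^3_j&36-15i&24-3i&4+8i&-3+3i&-1-i
\end{array}$
\medskip
\caption{The coefficients of $\hat L$, in units of $10^{-4}$.}\label{tab:ab}
\end{table}

\begin{lemma}\label{lem:coef}
We have $\norm U\le1.2$ and $\norm{W-3U}\le4.85$. The numbers
$e_m=\max\{\|a_m-\hat a_m\|,\,4\|b_m-\hat b_m\|\}$ satisfy
\[
\Bigl(e_0,\ e_1,\ e_2,\ e_3,\ e_4,\ \sum_{m\ge5}e_m\Bigr)\le(0.02,\ 0.012,\ 0.007,\ 0.004,\ 0.013,\ 0.004).
\]
\end{lemma}

For $(n,k)\in I$ with $n\ge0$ we take $\varphi_{n,k}=e^{in\theta}\cos k\xi$, with seven exceptions. These have the following coordinates with respect to $e^{in\theta}(\cos\xi,\cos3\xi,\cos5\xi,\cos7\xi)$:
\begin{align*}
\varphi_{0,1}&=(1,\,-1.8,\,0.16,\,0),&\varphi_{2,1}&=(1,\,0.18-0.02i,\,-0.03+0.01i,\,0),\\
\varphi_{0,3}&=(-0.08,\,1,\,-0.18,\,-0.04),&\varphi_{2,3}&=(0.27-0.32i,\,1,\,0.13+0.05i,\,-0.02+0.01i),\\
\varphi_{0,5}&=(-0.01,\,-0.15,\,1,\,-0.08),&\varphi_{3,3}&=(0.1-0.2i,\,1,\,0.14,\,0),\\
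\varphi_{1,3}&=(0,\,1,\,0.1+0.09i,\,-0.03+0.01i).
\end{align*}
We put $\varphi_{-n,k}=\overline{\varphi_{n,k}}$. This change of basis is invertible. It is unit triangular for $n=1,3$, and its determinant has modulus greater than $0.8$ for $n=0,2$.

The excess of the diagonal entry over the rest of its own harmonic is
\[
\mu_{n,k}=2\beta_k|(\hat L\varphi_{n,k})_{n,k}|-|\hat L\varphi_{n,k}|_n .
\]

\begin{lemma}\label{lem:col}
For $(n,k)\in I$ with $n\ge0$ we have $\mu_{n,k}>0$ and
\[
[\varphi_{n,k}]\le\ell_n\mu_{n,k},\qquad
|\hat L\varphi_{n,k}|_*\le\gamma_n^*\mu_{n,k},\qquad
|\hat L\varphi_{n,k}|_{n+m}\le\gamma_{n,m}\mu_{n,k}\quad(1\le|m|\le3),
\]
with the constants from Table \ref{tab:gamma}.
\end{lemma}

\begin{table}[ht]
\centering\small
$\begin{array}{c|c|cccccc|c}
n&\ell_n&\gamma_{n,-3}&\gamma_{n,-2}&\gamma_{n,-1}&\gamma_{n,1}&\gamma_{n,2}&\gamma_{n,3}&\gamma_n^*\\ \hline
0&1.25&0.022&0.085&0.270&0.270&0.085&0.022&0.340\\
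1&0.85&0.017&0.055&0.210&0.430&0.100&0.026&0.290\\
2&0.91&0.012&0.046&0.145&0.480&0.095&0.026&0.130\\
3&0.63&0.012&0.036&0.205&0.290&0.067&0.017&0.015\\
4&0.54&0.012&0.036&0.160&0.275&0.056&0.014&0.005\\
5&0.44&0.012&0.036&0.145&0.205&0.045&0.012&0\\
\ge6&0.44&0.012&0.045&0.205&0.205&0.045&0.012&0
\end{array}$
\medskip
\caption{Bounds for the columns of $\hat L$.}\label{tab:gamma}
\end{table}

We define two sequences, even in $n$ and constant for $n\ge5$, by
\[
(C_0,\dots,C_5)=(5.4,\,4.8,\,3.9,\,2.65,\,1.9,\,1.4),\qquad
(c_0,\dots,c_5)=(1.08,\,0.93,\,0.55,\,0.27,\,0.14,\,0.08).
\]

\begin{proposition}\label{prop:inv}
The operator $\Pi L:\Pi X^1\to\Pi X$ is invertible, and for $p\in\Pi X^1$
\begin{equation}\label{eq:inv}
[p]\le\sum_{n\in\mathbb Z}C_n|Lp|_n,\qquad |Lp|_*\le\sum_{n\in\mathbb Z}c_n|Lp|_n .
\end{equation}
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:dom} twice, with the weights $\rho_{n,k}=y_n\beta_k$. For the first estimate take $N=[\,\cdot\,]$, $y_n=C_n$ and $\nu_n=\ell_n$. For the second take $N(p)=|Lp|_*$, $y_n=c_n$ and $\nu_n=\gamma_n^*$. By conjugation it suffices to check \eqref{eq:dom} for $\varphi=\varphi_{n,k}$ with $n\ge0$.

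The harmonic $n+m$ of $(L-\hat L)\varphi$ has norm at most $e_{|m|}[\varphi]\le e_{|m|}\ell_n\mu_{n,k}$. Each of its coefficients enters \eqref{eq:dom} with a weight at most $\frac32y_{n+m}$. This includes the two coefficients in $|\cdot|_*$, because $1\le\frac32c_1$. After division by $\mu_{n,k}$, Lemmas \ref{lem:coef} and \ref{lem:col} reduce \eqref{eq:dom} to
\[
y_n\ge\nu_n+\sum_{1\le|m|\le3}\gamma_{n,m}y_{n+m}
+\frac32\ell_n\Bigl(\sum_{|m|\le4}e_{|m|}y_{n+m}+0.008\,y_0\Bigr).
\]
For $n=0,\dots,6$ the right-hand side is at most
\begin{align*}
&5.36,\ 4.79,\ 3.89,\ 2.64,\ 1.88,\ 1.39,\ 1.36&&\text{if } y=C,\\
&1.072,\ 0.925,\ 0.546,\ 0.267,\ 0.139,\ 0.079,\ 0.063&&\text{if } y=c.
\end{align*}
For $n>6$ it is no larger than for $n=6$. This proves \eqref{eq:inv}, so $\Pi L$ is injective. It is a compact perturbation of the isomorphism $D:\Pi X^1\to\Pi X$, and hence it is invertible by the Fredholm alternative.
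\end{proof}

\subsection{The fixed point argument}
We prove Theorem \ref{th:main} in the following more precise form.

\begin{theorem}
For the parameters of Theorem \ref{th:main}, the system \eqref{eq:PDE} has a real classical solution, symmetric about $x=\pi/2$, whose minimal period lies in $[7.66,\,7.73]$. For some $(s,\sigma)\in R$ it satisfies $\norm{u-U}+\frac14\norm{u+v-W}\le0.004$.
\end{theorem}
\begin{proof}
Fix $(s,\sigma)\in R$. On the ball of real $p\in\Pi X$ with $[p]\le0.004$ consider the map
\[
\Phi(p)=(\Pi L)^{-1}\Pi\bigl(Q(p)-F\bigr).
\]
Its values are real and belong to $\Pi X^1$. Since $|F|_{-n}=|F|_n$, Lemma \ref{lem:res} gives
\begin{equation}\label{eq:sums}
\sum_{n\in\mathbb Z}C_n|F|_n\le3308\cdot10^{-6},\qquad \sum_{n\in\mathbb Z}c_n|F|_n\le402\cdot10^{-6}.
\end{equation}
We also have $\sum C_n|f|_n\le8.1\norm f$ for every $f\in X$. By \eqref{eq:inv} and Lemma \ref{lem:Q},
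\[
[\Phi(p)]\le(3308+8.1\cdot80)\cdot10^{-6}<0.004,\qquad [\Phi(p)-\Phi(p')]\le0.324\,[p-p'].
\]
So $\Phi$ has a unique fixed point $p=p(s,\sigma)$, which lies in the interior of the ball. Both $\Phi$ and the norm $[\,\cdot\,]$ depend continuously on $(s,\sigma)$, and therefore so does $p$.

The function $p$ solves all the equations in \eqref{eq:p} with indices in $I$. The two remaining equations are conjugate. After division by $\tau$, the one with the index $(1,1)$ reads
\[
J(s,\sigma)+\eta(s,\sigma)=0,\qquad \eta=\bigl(\tau^{-1}F_{1,1}-J\bigr)+\tau^{-1}\bigl(Lp-Q(p)\bigr)_{1,1}.
\]
The second estimates in \eqref{eq:inv} and \eqref{eq:sums} yield
\begin{align*}
2\bigl|(Lp-Q(p))_{1,1}\bigr|&\le\sum_n c_n|F|_n+\sum_n c_n|Q(p)|_n+|Q(p)|_*\\
&\le402\cdot10^{-6}+1.62\norm{Q(p)}\le532\cdot10^{-6}.
\end{align*}
Thus $\eta$ is continuous on $R$ and $|\eta|\le(30+266/0.956)\cdot10^{-6}<310\cdot10^{-6}$.

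Let $\Delta\subset\mathbb C$ be the closed disc of radius $310\cdot10^{-6}$ about zero. The map $J:\mathbb R^2\to\mathbb C$ is an affine bijection. If $J(s,\sigma)=10^{-6}z$ with $|z|\le310$, then
\[
|\sigma|=\frac{|\operatorname{Im}z-32|}{188500}<0.0019,\qquad
|4730s+82+32\kappa|=|\operatorname{Re}z+\kappa\operatorname{Im}z|<311,
\]
where $\kappa=12000/188500$. The second inequality gives $-0.084<s<0.048$. Hence $J^{-1}(\Delta)\subset R$, and $-\eta\circ J^{-1}$ maps $\Delta$ continuously into itself. By the Brouwer theorem it has a fixed point, which gives $(s,\sigma)\in R$ with $J+\eta=0$.

For these parameters \eqref{eq:p} holds. So $u=U+p$ and $v=W-Tp-u$ belong to $X^1$ and solve \eqref{eq:PDE} classically. Since $u_{1,1}=U_{1,1}\ne0$, the solution is nonconstant in time and its minimal period is $2\pi/\omega\in[7.66,\,7.73]$.
\end{proof}

\section{Algebra}\label{sec:algebra}
This section verifies the three arithmetic lemmas. All products are finite and follow from two rules. If $f=\sum f_k\cos k\xi$ and $h=\sum h_k\cos k\xi$, with $k$ odd, then $fh=\sum_{j\in\mathbb Z}g_{|j|}e^{2ij\xi}$, where
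\begin{equation}\label{eq:prod}
g_0=\frac12\sum_kf_kh_k,\qquad g_j=\frac14\sum_{k+l=2j}f_kh_l+\frac14\sum_{|k-l|=2j}f_kh_l\quad(j\ge1).
\end{equation}
For a function $g$ of this form and odd $k,l$, the coefficient of $\cos l\xi$ in $g\cos k\xi$ is
\begin{equation}\label{eq:mat}
g(l,k)=g_{|l-k|/2}+g_{(l+k)/2}.
\end{equation}

A product of harmonics $n_1,n_2,\dots$ with the sum $n$ carries the factor $\tau^{|n_1|+|n_2|+\cdots}=\tau^{|n|}(1+s)^d$, where $d\ge0$ is an integer. Consequently $\tau^{-n}F_n$, $\tau^{-n}a_n$ and $\tau^{-n}b_n$ are polynomials in $(s,\sigma)$ for $n\ge0$. We bound them on $R$ term by term, using $|s|\le0.085$ and $|\sigma|\le0.0019$.

The constant term of $F$ was expanded to seven decimal places, and fewer places are needed elsewhere. The stated bounds include a margin for rounding. As a check, this term was also evaluated directly from Table \ref{tab:W} at $\xi=0$ and $\xi=\pi/3$, and the dependence on $s$ and $\sigma$ was checked at $\xi=0$.

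\begin{proof}[Proof of Lemma \ref{lem:res}]
Compute $U$ by \eqref{eq:lin}, then $U^2$ by \eqref{eq:prod}, and $U^2(W-U)$ by \eqref{eq:mat}. Grouping the monomials in $(s,\sigma)$ gives the following upper bounds on $R$, in units of $10^{-6}$.
\[
\begin{array}{l|ccccc|c|c}
&\multicolumn{5}{c|}{\tau^{-n}|F|_n}&&\\
\text{terms}&n=0&1&2&3&4&\sum_{n\ge5}|F|_n&|\tau^{-1}F_{1,1}-J|\\ \hline
\text{constant}&20&20&19&32&48&235&6\\
\text{linear in } s&10&15&12&20&25&40&10\\
\text{linear in } \sigma&10&10&15&32&27&17&4\\
\text{degree}\ge2&50&8&11&8&8&8&10\\ \hline
\text{total}&90&53&57&92&108&300&30
\end{array}
\]
For example, at $s=\sigma=0$ we have
\[
10^6(DU)_{1,1}\approx313601+79998i,\qquad 10^6\bigl(U^2(W-U)\bigr)_{1,1}\approx313519+79966i,
\]
and the difference is the constant term of $10^6J$. The largest terms of degree two occur in $F_0$. Their coefficients for $k=1,3,5,7$ are approximately
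\[
10^{-3}(1.5,\,0.9,\,-0.2,\,-0.4)\,s^2+10^{-3}(-45,\,-4,\,13,\,4)\,s\sigma .
\]
Multiplying the first five totals by $1.025^n$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
For $n=0,1,2,3$, Table \ref{tab:W} and \eqref{eq:lin} give
\[
\tau^{-n}\norm{U_n}\le0.87,\ 0.125,\ 0.025,\ 0.005,\qquad
\tau^{-n}\norm{W_n-3U_n}\le3.62,\ 0.48,\ 0.086,\ 0.017 .
\]
Moreover $\sum_{n\ge4}\norm{U_n}\le0.0015$ and $\sum_{n\ge4}\norm{W_n-3U_n}\le0.005$. Summing over $n\in\mathbb Z$ we get the first two bounds.

Next, expand $a$ and $b$ by \eqref{eq:prod}. Table \ref{tab:ab} consists of their rounded coefficients at $s=\sigma=0$. The following bounds hold for both $\tau^{-m}\|a_m-\hat a_m\|$ and $4\tau^{-m}\|b_m-\hat b_m\|$.
\[
\begin{array}{l|cccc}
\text{terms}&m=0&1&2&3\\ \hline
\text{constant}&0.005&0.005&0.0035&0.002\\
\text{all others}&0.015&0.0065&0.003&0.0015
\end{array}
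\]
They give the bounds for $e_0,\dots,e_3$. Finally, the same expansion gives $\norm{a_4}\le0.009$, $\norm{b_4}\le0.0032$, $\sum_{m\ge5}\norm{a_m}\le0.004$ and $\sum_{m\ge5}\norm{b_m}\le0.001$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:col}]
Put $a^{-m}_j=\overline{a^m_j}$ and $b^{-m}_j=\overline{b^m_j}$. In the notation \eqref{eq:mat}, the entry of $\hat L$ in the row $(n+m,l)$ and the column $(n,k)$ is
\begin{equation}\label{eq:entry}
\delta_{m0}\delta_{lk}\bigl(in\omega+3+k^2/5\bigr)+\tau^{|m|}\bigl(T_{n,k}\,b^m(l,k)-a^m(l,k)\bigr).
\end{equation}

\emph{The $29$ columns with $n\le5$ and $k\le9$.} Here we evaluate \eqref{eq:entry} directly. It is enough to take $\tau=1.025$. The numbers $in\omega$ and $T_{n,k}$ differ by less than $0.4\%$ from their values at $\omega=0.8163$, and Table \ref{tab:gamma} allows for this. The excesses $\mu_{n,k}$ have the following lower bounds; the quotients in the lemma are formed before this rounding.
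\[
\begin{array}{c|cccccc}
&n=0&1&2&3&4&5\\ \hline
k=1&36&&1.7&2.5&3.8&5.0\\
k=3&5.4&2.6&2.4&2.9&2.2&2.9\\
k=5&6.0&3.3&2.4&2.5&2.7&3.1\\
k=7&4.4&4.1&3.8&3.7&3.8&3.9\\
k=9&8.0&7.8&7.5&7.3&7.2&7.2
\end{array}
\]
As an example take $\varphi=\varphi_{1,3}$ and $\omega=0.8163$. For $l=1,3,\dots,11$, the moduli of the coefficients of $\hat L\varphi$ in three adjacent harmonics are approximately
\begin{align*}
\text{harmonic }0:&\quad\tau\,(0.091,\ 0.180,\ 0.084,\ 0.073,\ 0.005,\ 0.009),\\
\text{harmonic }1:&\quad\phantom{\tau\,}(0.704,\ 2.754,\ 0.015,\ 0.070,\ 0.088,\ 0.038),\\
\text{harmonic }2:&\quad\tau\,(0.295,\ 0.340,\ 0.265,\ 0.132,\ 0.045,\ 0.017).
\end{align*}
So $\mu_{1,3}\approx2.64$. The quotients to be compared with $\gamma_{1,-1}$ and $\gamma_{1,1}$ are about $0.160\tau$ and $0.409\tau$, and $[\varphi]/\mu_{1,3}\approx0.834$. For each $n\le5$, the largest quotients over $k\le9$ are bounded by the entries of Table \ref{tab:gamma}.

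\emph{The remaining columns.} Here $\varphi_{n,k}=e^{in\theta}\cos k\xi$ and $|\hat L\varphi_{n,k}|_*=0$, and the triangle inequality suffices. Let
\[
\alpha^m_k=\sum_l\beta_l|a^m(l,k)|,\qquad \lambda^m_k=\sum_l\beta_l|b^m(l,k)|,
\]
where the term $l=k$ is omitted if $m=0$. Table \ref{tab:ab} gives the upper bounds
\[
\begin{array}{c|cccc|cccc}
k&\alpha^0_k&\alpha^1_k&\alpha^2_k&\alpha^3_k&\lambda^0_k&\lambda^1_k&\lambda^2_k&\lambda^3_k\\ \hline
1&0.78&0.58&0.090&0.023&0.235&0.260&0.063&0.014\\
3&1.59&0.47&0.084&0.020&0.480&0.210&0.050&0.011\\
5&1.97&0.43&0.078&0.018&0.331&0.153&0.039&0.009\\
7&1.59&0.36&0.073&0.018&0.285&0.122&0.032&0.008\\
9&1.31&0.32&0.064&0.016&0.230&0.107&0.028&0.007\\
\ge11&1.21&0.29&0.056&0.014&0.222&0.103&0.026&0.007
\end{array}
\]
Suppose that $|T_{n,k}|\le t$, and let $d$ be the diagonal entry in \eqref{eq:entry}. Since $\operatorname{Re}T_{n,k}>0$ and $b^0(k,k)>0$, we have
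\[
\operatorname{Re}d\ge3+k^2/5-a^0(k,k),\qquad \operatorname{Im}d\ge n\omega-t\,b^0(k,k).
\]
Furthermore,
\[
\mu_{n,k}\ge\beta_k|d|-\alpha^0_k-t\lambda^0_k,\qquad [\varphi_{n,k}]\le1+\frac t4,\qquad
|\hat L\varphi_{n,k}|_{n\pm m}\le\tau^m(\alpha^m_k+t\lambda^m_k)\quad(m=1,2,3).
\]

If $k\ge11$, we can take $t=9.42$, and then $\mu_{n,k}\ge9.14$. The quotients for $\ell_n$ and for $m=1,2,3$ are at most $0.37$, $0.142$, $0.035$, $0.010$. These fit every row of Table \ref{tab:gamma}.

If $n\ge6$ and $k=1,3,5,7,9$, then $n\omega\ge4.88$, and we can take $t=0.25$, $0.54$, $1.13$, $2.02$, $3.2$, respectively. This gives $\mu_{n,k}\ge6.2$, $3.48$, $3.1$, $3.49$, $6.3$. The four quotients are at most $0.44$, $0.2$, $0.042$, $0.011$, which fit the last row of Table \ref{tab:gamma}.
\end{proof}

\end{document}
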